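\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\bH{\mathbf{H}}
\def\bK{\mathbf{K}}
\def\bT{\mathbf{T}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Supercuspidal support of generic modulo $\ell$-representations of quasi-split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an algebraically closed field $k$ of characteristic $\ell\neq p$. We prove that an irreducible $k$-representation of a quasi-split reductive group has only one supercuspidal support, up to conjugation, as soon as its cuspidal support is generic. The proof covers all finite reductive groups, all depth zero representations of $p$-adic groups, classical $p$-adic groups with $p$ odd, and tame $p$-adic groups whose Weyl group has order prime to $p$. No further condition is put on $\ell$.
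\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $F$ is a finite field of characteristic $p$ or a non-archimedean local field of residual characteristic $p$, and $G$ is the group of $F$-points of a quasi-split connected reductive group. Coefficients are taken in an algebraically closed field $k$ of prime characteristic $\ell\neq p$.

Every irreducible $k$-representation $\pi$ of $G$ is a subquotient of a representation induced from a supercuspidal pair, and one asks whether $\pi$ determines this pair up to conjugation. It does for $\GL_n$ \cite{V2} and its inner forms \cite{MS}, for the unramified group $\mathrm U(2,1)$ with $p$ odd \cite{Ku}, and for banal $\ell$ \cite{DHKM2}. Cui \cite{Cui} proved the same for the Levi subgroups of $\SL_n(F)$. In general it does not: Dudas \cite{Du} found a counterexample for $\mathrm{Sp}_8(\mathbb F_q)$, and Dat \cite{Da2} lifted it to the $p$-adic group.

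All irreducible cuspidal representations of the groups in Cui's theorem are generic. We show that genericity is enough, whatever the root system. \emph{If the cuspidal support of $\pi$ is generic, for instance if $\pi$ is generic, then the supercuspidal support of $\pi$ is unique in each of the following cases} (Theorems \ref{finite} and \ref{main}):
\begin{itemize}
\item $F$ is finite;
\item $\pi$ has depth zero;
\item $G$ splits over a tame extension and $p$ does not divide the order of its absolute Weyl group;
\item $p$ is odd and $G$ is a Levi subgroup of a symplectic, special orthogonal, unitary or special unitary group;
\item $G$ is a Levi subgroup of $\GL_n(F)$ or $\SL_n(F)$.
\end{itemize}
The last case is the result of Vign\'eras and Cui. The examples of Dudas and Dat show that the genericity hypothesis cannot be removed. One expects the statement to hold with no condition on $p$. We do not prove this: positive depth representations outside the list, such as those of classical groups with $p=2$, are left open.

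Section \ref{sec:finite} treats finite groups. Uniqueness there comes from the summands of the Gelfand--Graev lattice, by an argument close to those of Hiss \cite{Hi1,Hi2} and Cui. We then need two further results. One says that the non-cuspidal part of a generic projective cover is indecomposable. The other is a lower bound for the multiplicities in the restriction of certain cuspidal characters to a Sylow $p$-subgroup, obtained from Lusztig's description of the Coxeter variety.

Section \ref{sec:padic} treats $p$-adic groups, where in general there is no larger group from which uniqueness could be inherited. We show that a second supercuspidal support would cut the injective hull of $\pi$ in two, up to cuspidal representations. A cuspidal type carries this cut to a finite group, where it is impossible. This gives uniqueness exactly, and not only up to unramified twist. Injective hulls and types were combined by Henniart and Vign\'eras \cite{HV1} to decide supercuspidality. We also need that the type of a generic representation has a generic finite part. In depth zero we follow DeBacker and Reeder \cite{DR}. For tame groups, the preservation of genericity under reduction to depth zero has recently been proved in \cite{Red}; our argument does not use this, and it also applies to the types of classical groups.

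\section{Cuspidal and supercuspidal representations}
\label{sec:basic}

\paragraph{Basic notations}
All representations are smooth. Let $\cO$ be the ring of integers of a finite extension $\cK$ of the fraction field of $W(k)$. We assume that $\cK$ contains $\sqrt p$ and splits the finite groups under consideration. Reduction identifies the irreducible representations of a pro-$p$ group in characteristics $0$ and $\ell$. Representations with finite image in characteristic $0$ are defined over $\overline{\mathbb Q}$, and we also regard them as complex representations. We write $i_P$ and $r_P$ for normalised parabolic induction and restriction, $\bar P$ for an opposite of $P$, and $\ind$ for compact induction.

\begin{defn}
A representation $V$ over $k$ or $\cO$ is cuspidal if $r_PV=0$ for all proper $P$. An irreducible $k$-representation is supercuspidal if it is not a subquotient of any $i_P\rho$ with $P$ proper and $\rho$ irreducible. Let $\pi$ be an irreducible $k$-representation.
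\begin{itemize}
\item Its cuspidal support is the conjugacy class of pairs $(M,\pi_0)$, with $\pi_0$ irreducible and cuspidal, such that $\pi$ embeds in some $i_P\pi_0$.
\item Its supercuspidal support is the set of pairs $(L,\tau)$, with $\tau$ supercuspidal, such that $\pi$ is a subquotient of some $i_P\tau$. We call it unique if it is one conjugacy class.
\end{itemize}
\end{defn}

\paragraph{Generic representations}
A Whittaker datum consists of the unipotent radical $U$ of a Borel subgroup and a character $\psi$ of $U$ which is non-trivial on the simple relative root subgroups and trivial on the others. An irreducible $\pi$ is $\psi$-generic if its space of coinvariants $\pi_{U,\psi}$ is non-zero, and generic if this holds for some datum. We use two standard facts (see \cite{MT} for local fields and \cite[\S14]{Bo} for finite fields).
\begin{enumerate}
\item[(W1)] If $\pi$ is irreducible, over $k$ or $\mathbb C$, then $\dim\pi_{U,\psi}\le1$.
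\item[(W2)] The datum $\psi$ induces a datum $\psi_M$ on each Levi subgroup $M$, well defined up to $M$-conjugation, such that $\dim(i_P\rho)_{U,\psi}=\dim\rho_{U_M,\psi_M}$ for every $P$ with Levi factor $M$.
\end{enumerate}
A $\psi_M$-generic representation is simply called $\psi$-generic.

\paragraph{Reduction to cuspidal cases}
Let $(M,\pi_0)$ and $(L,\tau)$ lie in the cuspidal and supercuspidal supports of $\pi$. Then $\pi_0$ is a subquotient of a parabolic restriction of $i_P\tau$. By the geometric lemma, a conjugate of $(L,\tau)$ lies in the supercuspidal support of $\pi_0$. So uniqueness for $\pi_0$ implies uniqueness for $\pi$. If $\pi$ is generic, then so is $\pi_0$, by (W2).

\section{$k$-representations of finite reductive groups}
\label{sec:finite}

Let $\bH$ be a connected reductive group over $\mathbb F_q$ with Frobenius map $\cF$, and put $H=\bH^{\cF}$. Let $S$ be the unipotent radical of a Borel subgroup of $H$; it is a Sylow $p$-subgroup. We write $P_\sigma$ for the projective cover over $\cO$ of a simple module $\sigma$. The constituents of an $\cO$-lattice are the irreducible characters which occur in it after extending scalars to $\cK$.

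\subsection{Projective modules}

\paragraph{Lusztig series}
Fix a regular embedding $\bH\subset\widetilde\bH$. The group
\[
\cZ=\widetilde H/H\,Z(\widetilde\bH)^{\cF}\cong\pi_0(Z(\bH))/(\cF-1)\pi_0(Z(\bH))
\]
acts on $H$ by outer (diagonal) automorphisms, and is transitive on the conjugacy classes of Whittaker data. Call an irreducible character \emph{$\ell$-regular} if it lies in a rational Lusztig series $\mathcal E(H,s)$ with $s$ of order prime to $\ell$. We recall the following from \cite[\S\S11, 14, 15]{Bo} and \cite{BM}.
\begin{enumerate}
\item[(L1)] Sums of $\ell$-regular characters are preserved by parabolic induction, by automorphisms of $\bH$ commuting with $\cF$, by restriction from $\widetilde H$ to $H$, and by twisting with characters of $\widetilde H/H$ of order prime to $\ell$. The group $\cZ$ preserves each rational series.
\item[(L2)] The $\ell$-regular characters of an $\ell$-block lie in a single rational series.
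\item[(L3)] The Gelfand--Graev character $\Ind_S^H\psi$ is multiplicity free, and has exactly one constituent in each rational series.
\end{enumerate}

\begin{lem}\label{regular}
\begin{enumerate}
\item A non-zero projective $\cO H$-lattice has an $\ell$-regular constituent.
\item If $\sigma$ is simple and $\psi$-generic, then $P_\sigma$ has exactly one $\ell$-regular constituent $\chi_\sigma$, and it occurs once. The character $\chi_\sigma$ is $\psi$-generic, and $\sigma$ is the only $\psi$-generic composition factor of its reduction.
\end{enumerate}
\end{lem}

\begin{proof}
The regular character is a linear combination of Deligne--Lusztig characters, so a non-zero projective character pairs non-trivially with some $R_{\bT}(\theta)$. A projective character vanishes on elements of order divisible by $\ell$. On the other elements, $R_{\bT}(\theta)$ is unchanged when $\theta$ is replaced by its $\ell'$-part. This proves (1). In (2), the module $P_\sigma$ lies in one block and is a summand of $\Ind_S^H\psi$. Now apply (1), (L2), (L3), and then Brauer reciprocity and (W1).
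\end{proof}

\begin{lem}\label{diagonal}
Let $\sigma$ be simple and generic. If $z\in\cZ$ has order prime to $\ell$ and fixes $\chi_\sigma$, then it fixes $\sigma$.
\end{lem}

\begin{proof}
Let $T\subset T'$ be the stabilisers of $\sigma$ and $\chi_\sigma$ in $\widetilde H$. A simple $k\widetilde H$-module $\tilde\sigma$ containing $\sigma$ is generic and is induced from $T$. It is therefore fixed by twisting with any character $\nu:\widetilde H/T\to k^\times$. By Lemma \ref{regular}, the Teichm\"uller lift of $\nu$ fixes $\chi_{\tilde\sigma}$.

The restriction of $P_{\tilde\sigma}$ to $H$ is a sum of conjugates of $P_\sigma$, so $\chi_{\tilde\sigma}$ lies over $\chi_\sigma$. Its restriction to $H$ is multiplicity free by (W1). Hence $\chi_{\tilde\sigma}$ is induced from an extension of $\chi_\sigma$ to $T'$, and Clifford theory shows that $\nu$ is trivial on $T'$. Thus $T'/T$ is an $\ell$-group.
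\end{proof}

\paragraph{The non-cuspidal part of a projective cover}
Let $H^+$ be a finite group containing $H$ as a normal subgroup, with $A=H^+/H$ abelian. We assume that its action on $H$ comes from an action on $\bH$ which commutes with $\cF$ and extends the inner action of $H$. Consider the condition
\begin{enumerate}
\item[(Z)] the $\ell'$-part $A'$ of $A$ acts trivially on the $\ell$-part of $\cZ$.
\end{enumerate}

\begin{rem}\label{centre}
Condition {\rm(Z)} clearly holds if $\pi_0(Z(\bH))$ is a $2$-group on which $A$ acts through a $2$-group. It also holds if $H^+$ centralises $Z(\bH)^{\cF}$. Indeed, the $\ell$-part $Y$ of $\pi_0(Z(\bH))$ is $Y^{A'}\times[Y,A']$. By Lang's theorem $Y^{\cF}\subset Y^{A'}$, so $\cF-1$ is bijective on $[Y,A']$.
\end{rem}

For an $\cO H^+$-lattice $P$, put $P^\flat=\sum_NP^N$, where $N$ runs over the unipotent radicals of all proper parabolic subgroups of $H$. This is an $\cO H^+$-sublattice.

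\begin{prop}\label{indec}
Assume {\rm(Z)}. Let $\lambda$ be a simple $kH^+$-module whose restriction to $H$ is multiplicity free, with generic components. Then $P_\lambda^\flat$ is zero or indecomposable.
\end{prop}

\begin{proof}
Let $H'$ be the preimage of $A'$, and $\lambda'$ a simple component of $\lambda|_{H'}$. By Green's theorem, induction from a normal subgroup of $\ell$-power index preserves indecomposable $\cO$-lattices. Hence $P_\lambda=\Ind P_{\lambda'}$ and $P_\lambda^\flat=\Ind(P_{\lambda'}^\flat)$. Using Green's theorem again, we may assume that $|A|$ is prime to $\ell$. Then $P_\lambda|_H=\bigoplus_\sigma P_\sigma$, where $\sigma$ runs over the components of $\lambda|_H$.

We claim that the corresponding $\chi_\sigma$ are distinct. Suppose that $\sigma$ is $\psi$-generic and that $a\in H^+$ fixes $\chi=\chi_\sigma$. The module $\sigma^a$ is $\psi^z$-generic for some $z\in\cZ$. Then $\chi=\chi_{\sigma^a}$ and $\chi^z$ are both $\psi^z$-generic and lie in the same rational series. So $\chi^z=\chi$ by (L3), and $\sigma^a=\sigma^z$ by Lemma \ref{regular}. Lemma \ref{diagonal} allows us to replace $z$ by its $\ell$-part, which commutes with $a$ by (Z). Then $z^{|A|}$ fixes $\sigma$, because $a^{|A|}$ does. Hence $\sigma^a=\sigma^z=\sigma$, as claimed.

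Thus the $\ell$-regular constituents of $P_\lambda|_H$ form one $H^+$-orbit, and each occurs once. Let $X$ be a non-zero direct summand of $P_\lambda^\flat$. Being a quotient of $P_\lambda^\flat$, it satisfies $X^N\ne0$ for some $N$. Now $X^N$ is a direct summand of $P_\lambda^N$, which is projective for the Levi factor. By Lemma \ref{regular}(1) and (L1), $X|_H$ has an $\ell$-regular constituent. It therefore contains all those of $P_\lambda|_H$. Two complementary summands cannot both do so.
\end{proof}

\subsection{Cuspidal characters and Sylow $p$-subgroups}

In this subsection we assume
\begin{enumerate}
\item[(H)] either $p\geq5$, or $p=3$ and all simple factors of $\bH$ have type $A$, $B$, $C$ or $D$, without triality.
\end{enumerate}
Let $\Delta$ be the set of simple relative roots and $r=|\Delta|$. For a positive relative root $\gamma$, let $X_\gamma\subset S$ be its root subgroup; it contains $X_{2\gamma}$ if $2\gamma$ is a root. Under (H), the $X_\alpha$ with $\alpha\in\Delta$ generate $S$, and the other root subgroups lie in $[S,S]$ \cite{Ho}.

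Call an irreducible representation $\xi$ of $S$ \emph{non-degenerate} if no $X_\alpha$, $\alpha\in\Delta$, acts trivially. The normal closure of $X_\alpha$ in $S$ is the unipotent radical of a maximal parabolic subgroup. So every $\xi$ occurring in a cuspidal representation of $H$ is non-degenerate. A non-degenerate $\xi$ of dimension one is a Whittaker datum.

Let $\bT$ be a Coxeter torus of $\bH$. The restriction of $(-1)^rR_{\bT}(\theta)$ to $S$ does not depend on $\theta$. Let $m(\xi)$ be the multiplicity of $\xi$ in it, and extend $m$ additively.

\begin{prop}\label{mult}
If $\xi$ is non-degenerate, then $m(\xi)\geq1$. If moreover $\dim\xi>1$, then $m(\xi)\geq2$.
\end{prop}

\begin{proof}
For $\alpha\in\Delta$, let $L$ be the standard Levi subgroup attached to $\Delta\setminus\{\alpha\}$. Put $S_L=S\cap L$, and let $m_L$ be the analogue of $m$ for $L$.

\emph{Step 1: $m(\xi)\geq m_L(\xi|_{S_L})$.}
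Write $S=\mathbf U^{\cF}$. For each $\beta\in\Delta$, choose an absolute simple root above $\beta$, with root homomorphism $u_\beta$. The Lang map $v\mapsto v^{-1}\cF(v)$ is an $S$-torsor over $\mathbf U$. Pull it back along
\[
\mathbb A^\Delta\to\mathbf U,\qquad(x_\beta)\mapsto\prod_\beta u_\beta(x_\beta),
\]
the product being taken in a fixed order. The part $\mathcal X$ above $\mathbb G_m^\Delta$ is $S$-equivariantly isomorphic to the Deligne--Lusztig variety of a Coxeter element, and it is irreducible \cite[(2.6), (4.8)]{Lu}. If $\cL$ is the lisse $\overline{\mathbb Q}_\ell$-sheaf on $\mathbb A^\Delta$ attached to $\xi$, we get
\[
m(\xi)=(-1)^r\chi_c(\mathbb G_m^\Delta,\cL).
\]
On the hyperplane $x_\alpha=0$ the torsor is induced from that of $L$. Therefore
\[
m(\xi)-m_L(\xi|_{S_L})=(-1)^r\chi_c(\mathbb G_m^{r-1}\times\mathbb A^1,\cL)=\chi_c(\mathbb G_m^{r-1},Rf_!\cL[r]),
\]
where $f$ forgets $x_\alpha$. A perverse sheaf on a torus has non-negative Euler characteristic \cite[Corollaire 3.4.4]{GL}, so it suffices to show that $Rf_!\cL[r]$ is perverse. As $f$ is affine, this complex lies in perverse degrees $\geq0$ \cite[4.1.2]{BBD}. It lies in perverse degrees $\leq0$ if $R^2f_!\cL$ vanishes generically.

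By irreducibility in rank one, the monodromy group of the torsor along the $\beta$-axis is $X_\beta$. Hence the full monodromy group is $S$, and $\cL$ is irreducible. The monodromy group of the geometric generic fibre of $f$ is a normal subgroup, and the generic stalk of $R^2f_!\cL$ is its space of coinvariants. If this stalk were non-zero, $\cL$ would be constant on that fibre. It would then be the pull-back of its restriction to $x_\alpha=0$, and so constant on the $\alpha$-axis. This is impossible, since $X_\alpha$ acts non-trivially.

\emph{Step 2: the choice of $\alpha$.}
For a positive relative root $\delta$ involving $\alpha$, and $\beta\in\Delta\setminus\{\alpha\}$, let $d(\beta,\delta)$ be the largest $j\geq0$ such that $i\beta+j\delta$ is a root for some $i\geq1$. Put $D(\delta)=\sum_\beta d(\beta,\delta)$. In any irreducible component we can choose $\alpha$ so that its coefficient in the highest root is at most $2$, and $D(\delta)\le3$ for all $\delta$:
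\begin{itemize}
\item In types $A_n,B_n,C_n,BC_n,D_n$, take $\alpha=\varepsilon_1-\varepsilon_2$, or the only simple root. Then $D(\delta)\leq1$, except that $D(\delta)=2$ for $\delta=\varepsilon_1-\varepsilon_n$ in types $C_n$ and $BC_n$, and for $\delta=\varepsilon_1-\varepsilon_{n-1}$ in type $D_n$.
\item In type $E$, take any $\alpha$ of coefficient at most $2$. Then $D(\delta)$ counts the $\beta$ with $(\beta,\delta)<0$. No two of these are adjacent, since otherwise $\delta+\beta+\beta'$ would have norm zero. There are not four of them, since otherwise $2\delta+\beta_1+\dots+\beta_4$ would have norm zero.
\item In type $G_2$, take $\alpha$ long. Then $D(\delta)\le2$.
\item In type $F_4$, take the long end node, so that the three roots $\beta$ form a basis of $C_3$. The roots of $\alpha$-coefficient one project to the weights $\pm\varepsilon_j$ and $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$ of $C_3$. The only root of coefficient two projects to $0$. So $d(\beta,\delta)=2$ only if $\beta=2\varepsilon_3$ and $\delta$ projects to $-\varepsilon_3$, and then $d(\varepsilon_2-\varepsilon_3,\delta)=0$.
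\end{itemize}

\emph{Step 3: restriction to $S_L$.}
Adjoin to $S_L$ the groups $X_\delta$ by decreasing height, and refine the resulting chain. We obtain $S_L=S_0\subset\dots\subset S_s=S$, where $S_{j-1}$ is normal of index $p$ in $S_j=\langle S_{j-1},u\rangle$ for some $u$ in some $X_\delta$. Call an irreducible representation of $S_j$ \emph{good} if no $X_\beta$ with $\beta\in\Delta\setminus\{\alpha\}$ acts trivially.

The restriction of a good representation of $S_j$ to $S_{j-1}$ is either irreducible, and then good, or a sum of $p$ conjugates under the powers of $u$. In the second case we claim that $X_\beta$ acts trivially on at most $d=d(\beta,\delta)$ of the conjugates. For $a\in X_\beta$, put $b=[a,u]$ and $c=[b,u]$. These lie in $S_{j-1}$. Since $d\le2$, the commutator relations show that $c$ commutes with $b$ and $u$, whence
\begin{equation}\label{poly}
u^{-t}au^t=a\,b^t\,c^{t(t-1)/2}.
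\end{equation}
Moreover $c=1$ if $d\le1$, and $b=1$ if $d=0$. Let $R$ be the kernel of one of the conjugates. Suppose that \eqref{poly} lies in $R$ for $d+1$ values of $t$ which are distinct modulo $p$. After changing the conjugate, one of these values is $0$, so $a\in R$. The other $d$ values give linear equations in the abelian $p$-group $\langle b,c\rangle R/R$, which force $b,c\in R$. If this happened for all $a$, then $X_\beta$ would act trivially on every conjugate, contrary to goodness. This proves the claim. Hence at least $p-D(\delta)$ of the conjugates are good.

Under (H) this number is at least $1$, and it is at least $2$ if $p\ge5$. So $\xi|_{S_L}$ has a non-degenerate component. If $p\ge5$ and $\xi|_{S_L}$ is reducible, it has at least two, counted with multiplicity. We have $m_L\geq0$ on all representations, again by \cite{GL}. Step 1 and induction on $r$ now prove the first assertion, and also the second when $p\geq5$.

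\emph{Step 4: the second assertion for $p=3$.}
Since $m$ is multiplicative over the simple factors, we may assume that $\bH$ is simple. In relative types $A$ and $B$ we have $D(\delta)\le1$, and Step 3 applies unchanged.

For unitary groups, only $\delta=\varepsilon_1-\varepsilon_n$ needs attention, with $\beta$ the last simple root. We pass through the whole group $X_\delta\cong\mathbb F_{q^2}$ at once. Suppose that a good representation becomes reducible and has only one good component, counted with multiplicity. The stabiliser of that component is a proper subgroup of $X_\delta$. As $|X_\delta|\ge9$, its complement contains an affine $\mathbb F_3$-line, say of direction $u$. By Step 3, all the elements $[[a,u],u]$ act trivially on a component. They fill the central subgroup $X_{2\varepsilon_1}$, which therefore acts trivially on all components. So the factor $c$ in \eqref{poly} can be ignored in every direction. A line through the good component then carries at least two good ones, a contradiction. The induction of Step 3 thus goes through.

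There remain the split groups of types $C$ and $D$. We show that $m(\xi)$ is even when $\dim\xi>1$. If $u\in S$ and $u\cF$ fixes $v\in\mathcal X$, then $u^{-1}$ is conjugate to $v^{-1}\cF(v)$, so $u$ is regular unipotent. For such $u$ we have $|C_S(u)|=q^r=[S:[S,S]]$, because $p$ is good. The orthogonality relations then give $\operatorname{tr}\xi(u)=0$. By the trace formula, the alternating trace of $\cF$ on $\Hom_S(\xi,H^*_c(\mathcal X))$ is zero. The eigenvalues of $\cF$ are of the form $\pm q^j$ \cite[(7.3)]{Lu}, hence odd. So the Euler characteristic $\pm m(\xi)$ is even.
\end{proof}

\begin{cor}\label{cuspchar}
Let $\xi$ be non-degenerate, and let $\omega$ be a character of $Z(\bH)^{\cF}$. There is an irreducible cuspidal character $\chi$ of $H$, with central character $\omega$, which contains $\xi$ at least $m(\xi)$ times. If $p\ge5$, one can take the same $\chi$ for all $\xi$.
\end{cor}

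\begin{proof}
First let $\bH$ be simple and simply connected. If $\theta$ extends $\omega$ and is in general position, then $\chi=(-1)^rR_{\bT}(\theta)$ is irreducible and cuspidal \cite{DL}. For $\SL_2(\mathbb F_q)$ with $q\ge5$, such a $\theta$ exists, because $\omega$ has $(q+1)/2\geq3$ extensions and only two characters satisfy $\theta^2=1$. For $\SL_2(\mathbb F_3)$ it exists if $\omega\ne1$; if $\omega=1$, take for $\chi$ the linear character extending $\xi$.

In the other types the (twisted) Coxeter number $h$ is at least $3$. By Zsigmondy's theorem there is a prime $\ell_0$ modulo which $q$ has order $h$. It divides $|\bT^{\cF}|$ but not $|Z(\bH)^{\cF}|$. Let $e$ be the order of the twist. The rational Weyl group of $\bT$ is cyclic of order $h/e$, and a generator acts on $\bT^{\cF}$ by the power $q^e$ \cite[\S1]{Lu}. So any extension $\theta$ of $\omega$ of order divisible by $\ell_0$ is in general position.

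In general, apply this to the factors of the simply connected cover of the derived group, with the pull-back of $\omega$. The tensor product of the resulting characters and $\omega$ define an irreducible character of the normal subgroup generated by $Z(\bH)^{\cF}$ and the image of the cover. This subgroup contains $S$. Take any irreducible $\chi$ above that character.
\end{proof}

\subsection{Uniqueness of supercuspidal support}

Here $p$ is arbitrary again.

\begin{thm}\label{finite}
An irreducible $k$-representation of $H$ with generic cuspidal support has a unique supercuspidal support.
\end{thm}

\begin{proof}
By Section \ref{sec:basic} it suffices to treat a $\psi$-generic $\sigma$. Let $(L,\tau)$ lie in its supercuspidal support. By (W2), $\tau$ is $\psi$-generic. The projective module $r_PP_\sigma$ maps onto $\tau$, so $P_\tau$ is a summand of it. Hence a constituent of $P_\sigma$ occurs in $i_P\chi_\tau$, and by (L1) this constituent is $\chi_\sigma$. As $\tau$ is supercuspidal, adjunction shows that $P_\tau$ is cuspidal. So $(L,\chi_\tau)$ is the cuspidal support of $\chi_\sigma$, which is unique up to conjugation. Finally, $\tau$ is the only $\psi$-generic composition factor of the reduction of $\chi_\tau$.
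\end{proof}

\section{$k$-representations of $p$-adic groups}
\label{sec:padic}

Now $F$ is local. Let $Z_0$ be a discrete, torsion-free, cocompact subgroup of the centre of $G$. After an unramified twist, $Z_0$ acts trivially on a given irreducible $k$-representation. For a Levi subgroup $M$ we work with smooth $\cO[M/Z_0]$-modules, and $I_y$ denotes the injective hull of an irreducible $k$-representation $y$ in this category. We use the following results.
\begin{enumerate}
\item[(P1)] The functor $r_{\bar P}$ is right adjoint to $i_P$. A finitely generated representation is noetherian, and is admissible over the image of the Bernstein centre, which is a finitely generated $\cO$-algebra \cite[1.1--1.4]{DHKM1}.
\item[(P2)] Gelfand--Graev representations over $\cO$ are projective, and their endomorphism rings are commutative \cite[\S5]{DHKM2}.
\item[(P3)] A finitely generated admissible $k$-representation has finite length. The functors $i_P$ and $r_P$ preserve finite length and depth \cite[II.5]{V1}.
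\end{enumerate}

\subsection{First description of supercuspidal support}

\begin{lem}\label{hull}
Let $y$ be an irreducible $k$-representation of $M/Z_0$.
\begin{enumerate}
\item $I_y$ is the union of its subrepresentations of finite length.
\item For a parabolic subgroup $Q$ of $M$, the module $r_{\bar Q}I_y$ is a direct sum of hulls $I_z$. The hull $I_z$ occurs if and only if $y$ is a subquotient of $i_Qz$.
\item If $y$ is $\psi$-generic, then it is the only $\psi$-generic irreducible subquotient of $I_y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V\subset I_y$ be non-zero and finitely generated, and let $t$ be an element of the Bernstein centre which kills $y$. As $V$ is noetherian, $\ker t^n\cap t^nV=0$ for large $n$. As $y$ is essential, $t^nV=0$. So the centre acts on $V$ through an artinian ring with residue field $k$, and $V$ has finite length by (P1) and (P3).

(2) The module $r_{\bar Q}I_y$ is injective, because $r_{\bar Q}$ has an exact left adjoint. It is a union of modules of finite length, so it is a direct sum of hulls of simple modules. Finally $\Hom(z,r_{\bar Q}I_y)=\Hom(i_Qz,I_y)$.

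(3) Let $V\subset I_y$ be non-zero of finite length. Its smooth dual $V^\vee$, with values in $\cK/\cO$, has simple head $y^\vee$. Put $\Gamma=\ind_{U_M}^M\psi_M^{-1}$ and $E=\End\Gamma$. The module $\Hom(\Gamma,V^\vee)$ is dual to $V_{U_M,\psi_M}$, so it has finite length. As $E$ is commutative, it is the direct sum of its localisations at maximal ideals.

Choose $f$ in one of these localisations with non-zero image in $\Hom(\Gamma,y^\vee)$. Then $f$ is surjective, so it generates $\Hom(\Gamma,V^\vee)$ over $E$, by projectivity. Thus only one maximal ideal occurs. Let $y'$ be a $\psi$-generic composition factor of $V$. The one-dimensional $E$-modules $\Hom(\Gamma,y^\vee)$ and $\Hom(\Gamma,y'^\vee)$ are then isomorphic, and their direct sum is not cyclic. If $y'\not\cong y$, however, $y^\vee\oplus y'^\vee$ is a quotient of $\Gamma$, which makes this sum cyclic.
\end{proof}

We shall argue by induction, with the following hypothesis on $\pi$.
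\begin{enumerate}
\item[(I)] Every generic irreducible $k$-representation of a proper Levi subgroup, of the same depth as $\pi$, has a unique supercuspidal support.
\end{enumerate}

\begin{prop}\label{split}
Let $\pi$ be a $\psi$-generic irreducible $k$-representation of $G/Z_0$ satisfying {\rm(I)}, whose supercuspidal support is not unique. Then $I_\pi$ has non-zero subrepresentations $W_1,W_2$ such that:
\begin{enumerate}
\item each $W_j$ is a sum of quotients of modules $i_PV$, with $P$ proper and $V$ of finite length;
\item $W_1\cap W_2$ and $I_\pi/(W_1+W_2)$ are cuspidal.
\end{enumerate}
\end{prop}

\begin{proof}
For $y$ as in (I), let $[y]$ be the $G$-conjugacy class of its supercuspidal support. If $y$ is a subquotient of a representation induced from $z$, then $[y]=[z]$. Fix one class $\mathfrak s$ in the supercuspidal support of $\pi$.

For each proper $P$, decompose $r_{\bar P}I_\pi$ into hulls $I_y$. These $y$ are $\psi$-generic, by Lemma \ref{hull}(2) and (W2). Each summand gives a non-zero map $i_PI_y\to I_\pi$. Let $W_1$ be the sum of the images with $[y]=\mathfrak s$, and $W_2$ the sum of the others. Since $\pi$ is not supercuspidal, every pair in its supercuspidal support occurs among the $y$. So $W_1$ and $W_2$ are non-zero, and (1) holds by Lemma \ref{hull}(1). The counit $i_Pr_{\bar P}I_\pi\to I_\pi$ becomes surjective after applying $r_{\bar P}$. Hence $I_\pi/(W_1+W_2)$ is cuspidal.

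Let $Q$ be proper, and let $y_0$ be a $\psi$-generic irreducible subquotient of $r_{\bar Q}i_PI_y$. By the geometric lemma and Lemma \ref{hull}(2), $y_0$ is a subquotient of a module induced from a conjugate of some $I_z$, where $z$ is $\psi$-generic and $[z]=[y]$. By (W2) and Lemma \ref{hull}(3), we may replace $I_z$ by $z$ in this statement. Hence $[y_0]=[y]$.

It follows that $r_{\bar Q}(W_1\cap W_2)$ has no $\psi$-generic irreducible subquotient. But every non-zero subrepresentation of $r_{\bar Q}I_\pi$ contains a $\psi$-generic irreducible one. So $r_{\bar Q}(W_1\cap W_2)=0$.
\end{proof}

\subsection{Cuspidal types and Whittaker models}

\begin{defn}\label{datum}
A type datum in $G$ consists of open subgroups $J^1\subset J^0\subset J$ and a representation $\kappa$ of $J$ on an $\cO$-lattice, with the properties below. We write $\bK V=\Hom_{J^1}(\kappa,V)$, a representation of $J/J^1$. A representation of $J/J^1$ is called cuspidal if its restriction to $J^0/J^1$ is.
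\begin{enumerate}
\item[\rm(T0)] $J$ contains the centre and is compact modulo the centre. The subgroups $J^1,J^0$ are normal in $J$, the group $J^1$ is pro-$p$, and $J/J^0$ is abelian. We have $J^0/J^1=H=\bH^{\cF}$ as in Section \ref{sec:finite}, and $J/J^1$ acts on $H$ through an action on $\bH$. The representation $\kappa$ has finite image and is irreducible on $J^1$.
\item[\rm(T1)] If $\mu$ is an irreducible cuspidal representation of $J/J^1$, over $k$ or $\mathbb C$, then $\ind_J^G(\kappa\otimes\mu)$ is irreducible and cuspidal, and it determines $\mu$.
\item[\rm(T2)] If $V$ is an irreducible cuspidal $k$-representation of $G$, then $\bK V$ is cuspidal.
\end{enumerate}
\end{defn}

\begin{lem}\label{prop-p}
Assume {\rm(T0)} and {\rm(H)}, and that $J/J^0$ has no $p$-torsion. Let $\lambda$ be an irreducible cuspidal $k$-representation of $J/J^1$. Let $\vartheta$ be an irreducible representation of a closed pro-$p$ subgroup $Q\subset J$ which occurs in $\kappa\otimes\lambda$. Then there are a Sylow $p$-subgroup $S$ of $H$ and a non-degenerate $\xi\subset\lambda|_S$ with the following property: for every finite-dimensional representation $\mu$ of $J/J^1$ over $k$ or $\mathbb C$, the multiplicity of $\vartheta$ in $\kappa\otimes\mu$ is at least that of $\xi$ in $\mu$.
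\end{lem}

\begin{proof}
The group $Q$ lies in $J^0$, hence in the preimage of some $S$. On this pro-$p$ group, $\kappa\otimes\lambda$ is a direct sum of representations $\kappa\otimes\xi$ with $\xi$ non-degenerate. One of them contains $\vartheta$.
\end{proof}

We consider three situations:
\begin{enumerate}
\item[(a)] the representation $\pi$ has depth zero;
\item[(b)] $G$ is not a torus, it splits over a tame extension, and $p$ does not divide the order of its absolute Weyl group $W$;
\item[(c)] $p$ is odd, and $G$ is a symplectic, special orthogonal or unitary group other than a torus.
\end{enumerate}
The next statement collects what we need from the known constructions.

\begin{prop}\label{types}
In each situation, an irreducible cuspidal $k$-representation $\pi$ has the form $\ind_J^G(\kappa\otimes\lambda)$, for a type datum and an irreducible cuspidal $\lambda$. In {\rm(b)} and {\rm(c)}, condition {\rm(H)} holds and $J/J^0$ has no $p$-torsion; if moreover $p=3$, then $\pi_0(Z(\bH))$ is a $2$-group on which $J$ acts through a $2$-group.
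\end{prop}

\begin{proof}
(a) Take $J=G_{[x]}$, $J^0=G_{x,0}$, $J^1=G_{x,0+}$ and $\kappa=1$, where $[x]$ is a vertex of the reduced building. For exhaustion and (T1), see \cite{HV1}. Property (T2) holds because, for $x'$ in a facet of positive dimension, the $G_{x',0+}$-invariants of a representation inject into a proper Jacquet module (\cite[II.5]{V1}, \cite[\S6]{Da1}).

(b) Take Yu's groups, as in \cite[\S2]{Fi}. Thus $J=G^0_{[x]}J^1$ and $J^0=G^0_{x,0}J^1$, where $G^0$ is a tame twisted Levi subgroup and $H=G^0_{x,0}/G^0_{x,0+}$. After absorbing unramified twists into $\lambda$, the characters defining $\kappa$ have finite order, and $\kappa$ is the reduction of its analogue in characteristic zero. Exhaustion is \cite[Theorem 4.1]{Fi}. Property (T1) is \cite[Theorem 3.1 and Lemma 3.3]{Fi}, together with the complex case recalled there.

Suppose that $(\bK V)^N\neq0$ for the unipotent radical $N$ of a proper parabolic subgroup of $H$. Move $x$ slightly into the corresponding facet. By the description of the Weil representation in \cite[Lemma 3.2]{Fi}, $V$ contains the character $\hat\phi$ of the group $K_+$ attached to the new point. The $(K_+,\hat\phi)$-isotypic part injects into a proper Jacquet module, by \cite[Theorem 6.3]{KY}, which holds over $k$ by \cite[\S4]{Fi}. This gives (T2).

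The Kottwitz map embeds $J/J^0$ in the inertia coinvariants of $\pi_1(G^0)$. These have no $p$-torsion, since $G^0$ is tame and $p\nmid|W|$. If $p=3$, all simple factors of $G$ and of $\bH$ have type $A_1$ or $B_2$. So $\pi_0(Z(\bH))$ is a $2$-group, and $J$ acts on it through a subquotient of the $2$-group $W$.

(c) Take the cuspidal types of \cite{KS}, with $\kappa$ a $\beta$-extension in characteristic zero. A $\beta$-extension over $k$ differs from its reduction by a character trivial on pro-$p$ subgroups, which we absorb into $\lambda$. Exhaustion and (T1) follow from \cite[Theorems A--C]{KS}. The group $H$ is a product of finite classical groups, and both $J/J^0$ and $\pi_0(Z(\bH))$ are abelian $2$-groups.

The analogue of (T2) for complex representations is \cite[Proposition 3.5]{MiS}. To deduce (T2), let $V=\ind_{J'}^G(\kappa'\otimes\lambda')$ be irreducible and cuspidal over $k$, and suppose that $(\bK V)^N\ne0$. This says that $V$ contains the restriction of $\kappa$ to the preimage $J_N$ of $N$, a pro-$p$ group. By Mackey's formula, after conjugating $J'$, an irreducible component $\vartheta$ of $\kappa|_{J_N\cap J'}$ occurs in $\kappa'\otimes\lambda'$. By Lemma \ref{prop-p}, Proposition \ref{mult} and Corollary \ref{cuspchar}, $\vartheta$ occurs in $\kappa'\otimes\mu$ for some irreducible cuspidal complex $\mu$. Then the complex cuspidal representation $\ind_{J'}^G(\kappa'\otimes\mu)$ contains $\kappa|_{J_N}$, a contradiction.
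\end{proof}

Given such a datum, we shrink $Z_0$ so that it acts trivially on $\kappa$, and put $H^+=J/J^1Z_0$.

\begin{prop}\label{generictype}
In Proposition \ref{types}, suppose that $\pi$ is generic and trivial on $Z_0$. Then $\lambda|_H$ is multiplicity free with generic components, and $H^+$ satisfies {\rm(Z)}.
\end{prop}

\begin{proof}
For any $\mu$, Mackey's formula expresses the $(U,\psi)$-coinvariants of $\ind_J^G(\kappa\otimes\mu)$ as the direct sum, over $g\in U\backslash G/J$, of the $(J\cap U^g,\psi^g)$-coinvariants of $\kappa\otimes\mu$. After conjugating $(U,\psi)$, we may thus assume that $\kappa\otimes\lambda$ contains the character $\psi$ of the pro-$p$ group $J\cap U$. By (T1) and (W1), this character occurs at most once in $\kappa\otimes\mu$ for every irreducible cuspidal $\mu$, over $k$ or $\mathbb C$.

Consider situations (b) and (c). Lemma \ref{prop-p} gives a non-degenerate $\xi\subset\lambda|_S$ which occurs at most once in every such $\mu$. Taking $\mu=\lambda$ shows that $\lambda|_H$ is multiplicity free. Now take a complex $\mu$ above a character $\chi$ given by Corollary \ref{cuspchar}. We get $m(\xi)\leq1$, so $\dim\xi=1$ by Proposition \ref{mult}. Hence one component of $\lambda|_H$ is generic, and so are its conjugates.

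If $p\geq5$, then $\chi$ contains every non-degenerate representation of $S$, and so do its $J$-conjugates. They all occur in $\mu$, so $\chi$ is $J$-invariant. Its central character was arbitrary, so $J$ centralises $Z(\bH)^{\cF}$, and (Z) holds by Remark \ref{centre}. If $p=3$, the other criterion in that remark applies.

In situation (a) we argue as in \cite[\S6.1]{DR}. The point $x$ lies in the apartment of a maximal split torus normalising $U$; let $T$ be its centraliser. Then $J\cap U$ maps onto a Sylow $p$-subgroup $S$ of $H$, and $\psi$ descends to a character of $S$ which occurs exactly once in $\lambda$. This character is trivial on $X_\gamma$ unless $\gamma$ is a simple root of $G$. By cuspidality, it is non-trivial on $X_\gamma$ for each simple root $\gamma$ of $\bH$. So it is a Whittaker datum, which proves the assertions on $\lambda$. Moreover, the simple roots of $\bH$ are simple for $G$. As $[x]$ is a vertex, the two sets coincide, and so do the relative Weyl groups. Hence $J=(J\cap T)J^0$. The group $J\cap T$ centralises a maximal torus of $\bH$, so $J$ centralises $Z(\bH)$ and (Z) holds.
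\end{proof}

\subsection{Uniqueness of supercuspidal support}

\begin{prop}\label{step}
In situations {\rm(a)}, {\rm(b)} and {\rm(c)}, a generic irreducible cuspidal $k$-representation $\pi$ satisfying {\rm(I)} has a unique supercuspidal support.
\end{prop}

\begin{proof}
Write $\pi=\ind_J^G(\kappa\otimes\lambda)$, with $Z_0$ acting trivially, and put $\Lambda=\cO[H^+]$. Suppose that the support is not unique, and take $W_1,W_2$ from Proposition \ref{split}.

The functor $\bK$ is exact and has the exact left adjoint $\mu\mapsto\ind_J^G(\kappa\otimes\mu)$. So $\bK I_\pi$ is an injective torsion $\Lambda$-module. It is thus a direct sum of the injective hulls $P_\mu\otimes\cK/\cO$ of simple modules $\mu$, with multiplicities $\dim\Hom_G(\ind_J^G(\kappa\otimes\mu),I_\pi)$. By (T1),
\[
\bK I_\pi=(P_\lambda\otimes\cK/\cO)\oplus I',
\]
where only non-cuspidal $\mu$ occur in $I'$. In particular, $I'$ has no non-zero cuspidal submodule.

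Put $V_j=\bK W_j$. These modules have three properties.
\begin{enumerate}
\item[(i)] The kernel and cokernel of $V_1\oplus V_2\to\bK I_\pi$ are cuspidal. This follows from (T2).
\item[(ii)] $V_j$ has a non-zero cuspidal submodule. Indeed $W_j$ contains $\pi$, so $V_j$ contains $\lambda$.
\item[(iii)] $V_j$ has no non-zero cuspidal quotient. Indeed, let $\mu$ be simple and cuspidal. Then $\ind_J^G(\kappa\otimes\mu)$ is admissible, so it equals the full smooth induction. For proper $P$ we obtain
\[
\Hom_\Lambda(\bK i_PV,\mu)=\Hom_G(i_PV,\ind_J^G(\kappa\otimes\mu))=0,
\]
and we conclude by Proposition \ref{split}(1).
\end{enumerate}

Choose an idempotent $e\in\cO H$ such that $\cO He$ is the direct sum of the projective covers of the non-cuspidal simple modules. A module is cuspidal if and only if $e$ kills it, and $P_\lambda^\flat=\Lambda eP_\lambda$. By (i),
\begin{equation}\label{two}
eV_1\oplus eV_2=(eP_\lambda\otimes\cK/\cO)\oplus eI'
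\end{equation}
as $e\Lambda e$-modules. Since $\cK[H^+]$ is semisimple, an $e\Lambda e$-endomorphism of $eP_\lambda$ extends uniquely to $\cK\otimes P_\lambda^\flat$, and the extension preserves $P_\lambda^\flat$. Hence
\[
\End_{e\Lambda e}(eP_\lambda\otimes\cK/\cO)=\End_{e\Lambda e}(eP_\lambda)=\End_\Lambda(P_\lambda^\flat).
\]
By Propositions \ref{generictype} and \ref{indec}, this ring is local or zero. A module with local endomorphism ring has the exchange property. Applied to \eqref{two}, this shows that one of the $eV_j$, say $eV_2$, is isomorphic to a direct summand of $eI'$.

For non-cuspidal $\mu$, the module $P_\mu$ is a summand of $\Lambda e$, so $\Lambda e\otimes_{e\Lambda e}eI'\cong I'$. Therefore $X=\Lambda e\otimes_{e\Lambda e}eV_2$ is isomorphic to a summand of $I'$, and has no non-zero cuspidal submodule. The natural map $X\to V_2$ has cuspidal kernel and cokernel. Its kernel is thus zero, and its cokernel is zero by (iii). So $V_2\cong X$, which contradicts (ii).
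\end{proof}

\begin{thm}\label{main}
Let $G$ be a quasi-split connected reductive group over a non-archimedean local field of residual characteristic $p\ne\ell$. Let $\pi$ be an irreducible $k$-representation of $G$ with generic cuspidal support. Assume one of the following:
\begin{enumerate}
\item $\pi$ has depth zero;
\item $G$ splits over a tame extension, and $p$ does not divide the order of its absolute Weyl group;
\item $p$ is odd, and $G$ is a Levi subgroup of a symplectic, special orthogonal, unitary or special unitary group;
\item $G$ is a Levi subgroup of $\GL_n(F)$ or of $\SL_n(F)$.
\end{enumerate}
Then the supercuspidal support of $\pi$ is a single $G$-conjugacy class.
\end{thm}

\begin{proof}
Leave aside for the moment the special linear and special unitary groups. We use induction on the dimension of $G$; tori are trivial. Each hypothesis passes to Levi subgroups, so by Section \ref{sec:basic} we may assume that $\pi$ is cuspidal and generic, and (I) holds by induction. Cases (1) and (2) now follow from Proposition \ref{step}. In cases (3) and (4), $G$ is a product of general linear groups and at most one classical group. Supercuspidal supports are computed factor by factor. We apply \cite[V.4]{V2} to the general linear factors and Proposition \ref{step} to the classical one.

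For the remaining groups we use the descent of \cite[\S4]{Cui}. Let $\widetilde G$ be the corresponding Levi subgroup of the general linear or unitary group. Irreducible representations of $\widetilde G$ restrict to finite direct sums of irreducible representations of $G$, and all irreducible representations of $G$ arise in this way. Two with a common component differ by a character of $\widetilde G/G$. The same holds for Levi subgroups (see \cite[\S4]{Cui} and \cite{HV2}).

We may assume that $\pi$ is $\psi$-generic. Fix an irreducible $\tilde\pi$ containing it; then $\tilde\pi$ is generic. Let $(L,\tau)$ lie in the supercuspidal support of $\pi$, and let $\tilde\tau$ be an irreducible representation of $\widetilde L$ containing $\tau$. Parabolic induction commutes with restriction to $G$. So $\tilde\tau$ is supercuspidal, and an irreducible subquotient of $i_{\widetilde P}\tilde\tau$ contains $\pi$. After twisting $\tilde\tau$, this subquotient is $\tilde\pi$. By the cases already proved, $(\widetilde L,\tilde\tau)$ is then determined up to $\widetilde G$-conjugation. As $\widetilde G=G\widetilde L$, it is determined up to $G$-conjugation. Finally, by (W1) and (W2), $\tau$ is the only $\psi$-generic component of $\tilde\tau|_L$.
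\end{proof}

\begin{rem}
Propositions \ref{indec} and \ref{split} hold for every $p$. The restrictions in Theorem \ref{main} come only from Propositions \ref{types} and \ref{generictype}. To remove them by this method, one would need type data for all generic cuspidal representations, and a substitute for Proposition \ref{mult} over small fields. That proposition fails for $\GL_3(\mathbb F_2)$, where the two-dimensional irreducible representation of $S$ has $m(\xi)=1$.
\end{rem}

\begin{thebibliography}{DHKM2}
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[Bo]{Bo} C. Bonnaf\'e, \emph{Sur les caract\`eres des groupes r\'eductifs finis \`a centre non connexe}, Ast\'erisque 306 (2006).
\bibitem[BM]{BM} M. Brou\'e, J. Michel, \emph{Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini}, J. reine angew. Math. 395 (1989).
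\bibitem[Cui]{Cui} P. Cui, \emph{Supercuspidal support of irreducible modulo $\ell$-representations of $\SL_n(F)$}, arXiv:2109.10248.
\bibitem[Da1]{Da1} J.-F. Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu 8 (2009).
\bibitem[Da2]{Da2} J.-F. Dat, \emph{Simple subquotients of big parabolically induced representations of $p$-adic groups}, J. Algebra 510 (2018).
\bibitem[DHKM1]{DHKM1} J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. 37 (2024).
\bibitem[DHKM2]{DHKM2} J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, \emph{Local Langlands in families: the banal case}, arXiv:2406.09283.
\bibitem[DR]{DR} S. DeBacker, M. Reeder, \emph{Depth-zero supercuspidal $L$-packets and their stability}, Ann. of Math. 169 (2009).
\bibitem[DL]{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
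\bibitem[Du]{Du} O. Dudas, \emph{Non-uniqueness of supercuspidal support for finite reductive groups}, J. Algebra 510 (2018).
\bibitem[Fi]{Fi} J. Fintzen, \emph{Tame cuspidal representations in non-defining characteristics}, Michigan Math. J. 72 (2022); arXiv:1905.06374.
\bibitem[GL]{GL} O. Gabber, F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).
\bibitem[HV1]{HV1} G. Henniart, M.-F. Vign\'eras, \emph{Representations of a reductive $p$-adic group in characteristic distinct from $p$}, arXiv:2010.06462.
\bibitem[HV2]{HV2} G. Henniart, M.-F. Vign\'eras, \emph{Representations of $\SL_2(F)$}, Pacific J. Math. 335 (2025).
\bibitem[Hi1]{Hi1} G. Hiss, \emph{Regular and semisimple blocks of finite reductive groups}, J. London Math. Soc. 41 (1990).
\bibitem[Hi2]{Hi2} G. Hiss, \emph{Supercuspidal representations of finite reductive groups}, J. Algebra 184 (1996).
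\bibitem[Ho]{Ho} R. Howlett, \emph{On the degrees of Steinberg characters of Chevalley groups}, Math. Z. 135 (1974).
\bibitem[KY]{KY} J.-L. Kim, J.-K. Yu, \emph{Construction of tame types}, Progr. Math. 323 (2017).
\bibitem[Ku]{Ku} R. Kurinczuk, \emph{$\ell$-modular representations of unramified $p$-adic $\mathrm U(2,1)$}, Algebra Number Theory 8 (2014).
\bibitem[KS]{KS} R. Kurinczuk, S. Stevens, \emph{Cuspidal $\ell$-modular representations of $p$-adic classical groups}, J. reine angew. Math. 764 (2020); arXiv:1509.02212.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976).
\bibitem[MT]{MT} N. Matringe, J. Trias, \emph{Whittaker functionals and contragredient in characteristic not $p$}, arXiv:2209.15353.
\bibitem[MS]{MS} A. M\'inguez, V. S\'echerre, \emph{Repr\'esentations lisses modulo $\ell$ de $\GL_m(D)$}, Duke Math. J. 163 (2014).
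\bibitem[MiS]{MiS} M. Miyauchi, S. Stevens, \emph{Semisimple types for $p$-adic classical groups}, Math. Ann. 358 (2014); numbering of arXiv:1212.0525.
\bibitem[Red]{Red} \emph{Reduction to depth zero and Gelfand--Graev representations}, preprint, arXiv:2612.22652.
\bibitem[V1]{V1} M.-F. Vign\'eras, \emph{Repr\'esentations $\ell$-modulaires d'un groupe r\'eductif $p$-adique avec $\ell\neq p$}, Progr. Math. 137 (1996).
\bibitem[V2]{V2} M.-F. Vign\'eras, \emph{Induced $R$-representations of $p$-adic reductive groups}, Selecta Math. 4 (1998).
\end{thebibliography}

\end{document}
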